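\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Sharp weighted bounds for Fock projections]{Sharp bounds for Fock projections on vector-valued $L^p$-spaces with operator weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

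\begin{abstract}
Let $1\leq p\leq\infty$ and let $W$ be a weight on $\mathbb{C}^n$ whose values are operators on an arbitrary Banach space. We show that the restricted $\mathcal{A}_p$-condition characterizes the $W$-weighted $L^p$ inequality for the Fock projection $P_\alpha$, with constants independent of the space. We also determine, up to a constant factor, the largest norm that $P_\alpha$ can have when the characteristic of $W$ over cubes of side $r$ is at most $A$. It is an explicit function $\Phi(A)$ with $\log\Phi(A)\sim(\log A)^2/(2\alpha r^2)$. For the maximal Fock projection and $d\times d$ matrix weights, the optimal bound is $\sqrt d\,\Phi(A)$ if $p>1$ and $\Phi(A)$ if $p=1$. These results extend a theorem of Chen and Wang and sharpen it already for scalar weights.
\end{abstract}
\maketitle

\section{Introduction}

This paper determines how the weighted norm of the Fock projection depends on the characteristic of the weight and on the dimension of the target space. We first fix the setting. Let $X\neq\{0\}$ be a complex Banach space with norm $|\cdot|$. Following \cite{HLYY}, we call a function $W$ from $\C^n$ to the bounded operators on $X$ an \emph{operator weight} if
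\begin{enumerate}
\item[(i)] $W(z)$ is invertible for almost every $z$;
\item[(ii)] $W(\cdot)\x$ and $W^{-1}(\cdot)\x$ are strongly measurable for every $\x\in X$.
\end{enumerate}
When $X$ is the Euclidean space $\C^d$, we speak of a $d\times d$ \emph{matrix weight}. Only the norms $\x\mapsto|W(z)\x|$ will matter, so matrix weights are taken to be positive definite. For $\alpha>0$ and $1\leq p\leq\infty$, let $L^p_{\alpha,W}(\C^n;X)$ be the space of strongly measurable $f:\C^n\to X$ for which
$$\|f\|_{L^p_{\alpha,W}}:=\big\||Wf|\,e^{-\frac\alpha2|\cdot|^2}\big\|_{L^p(\C^n,dv)}<\infty,$$
where $v$ is Lebesgue measure. The subscript $W$ is dropped when $W\equiv\Id$. The Fock projection and its weighted maximal version are
\begin{align*}
P_\alpha f(z)&=\Big(\frac\alpha\pi\Big)^n\int_{\C^n}f(u)e^{\alpha\langle z,u\rangle}e^{-\alpha|u|^2}dv(u),\\
P^+_{\alpha,W}f(z)&=\Big(\frac\alpha\pi\Big)^n\int_{\C^n}\big|W(z)W^{-1}(u)f(u)\big|\,\big|e^{\alpha\langle z,u\rangle}\big|e^{-\alpha|u|^2}dv(u).
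\end{align*}
We consider $P_\alpha$ on $L^p_{\alpha,W}(\C^n;X)$, and $P^+_{\alpha,W}$ as a map from $L^p_\alpha(\C^n;X)$ to $L^p_\alpha(\C^n;\C)$.

The model for such questions is the Hilbert transform. Its weighted boundedness is characterized by the $A_p$-condition, for scalar weights \cite{HMW} and for matrix weights \cite{NT,TV,Vo}. In the scalar case its norm grows at most like a power of the $A_p$-characteristic. The best power was found by Petermichl \cite{Pe}, and Pott and Reguera \cite{PR} solved the corresponding problem for the Bergman projection. In infinite dimensions the $A_p$-condition no longer suffices for the Hilbert transform. This was shown for Hilbert spaces by Gillespie, Pott, Treil and Volberg \cite{GPTV}, and for all infinite-dimensional Banach spaces by Hyt\"onen, Li, Yang and Yuan \cite{HLYY}. On the positive side, Aleman and Constantin \cite{AC} characterized the operator weights for the Bergman projection when $p=2$ and $X$ is a Hilbert space, and \cite{HLYY} develops a theory of Besov and Triebel--Lizorkin spaces with operator $A_p$-weights.

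The condition relevant to the Fock projection involves only cubes of one fixed side length $r$. It is called the restricted $\A_p$-condition, and its characteristic $[W]_{\A_{p,r}}$ is defined in Section \ref{pre}. Isralowitz \cite{Is} proved that it characterizes the boundedness of $P_\alpha$ for scalar weights and $1<p<\infty$, and Cascante, F\`abrega and Pel\'aez \cite{CFP} treated $p=1$ in the plane. Chen and Wang extended the characterization to matrix weights, first for $p=2$ and $n=1$ \cite{CW1} and then for all $p$ and $n$ \cite{CW2}. Their main theorem \cite[Theorem 3.1]{CW2} gives
\begin{equation}\label{old}
\Big(\frac{\alpha r^2}\pi\Big)^ne^{-n\alpha r^2}[W]_{\A_{p,r}}^{1/2}\leq\|P_\alpha\|\leq\|P^+_{\alpha,W}\|\leq c\,d^{c_p}[W]_{\A_{p,r}}^{c(1+\log[W]_{\A_{p,r}})},
\end{equation}
with $c_p=7/2$ for $1<p<\infty$ and $c_p=9/2$ at the endpoints. For $1<p<\infty$, their proof yields the coefficient $36np'/(\alpha r^2)$ in front of $\log^2[W]_{\A_{p,r}}$ in the logarithm of the upper bound. We know of no later improvement of \eqref{old}. A related estimate appears in \cite[Lemma 4.22]{HYYZ}. It concerns the kernels $e^{-t|\cdot|}$, under a restriction on $t$, and the smaller class of local matrix Muckenhoupt weights, and its constant depends on $d$.

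Our main result, Theorem \ref{main}, replaces the outer bounds in \eqref{old} by optimal ones. For every Banach space $X$ and $1\leq p\leq\infty$ we prove
$$\Big(\frac{\alpha r^2}\pi\Big)^ne^{-n\alpha r^2}[W]_{\A_{p,r}}\leq\|P_\alpha\|\leq C\,\Phi\big([W]_{\A_{p,r}}\big),$$
where $C$ does not depend on $X$. The function $\Phi$ is given explicitly in \eqref{Phi} and satisfies
$$\log\Phi(A)=\frac{(\log A+\log\log A)^2}{2\alpha r^2}+O(\log A),\qquad A\to\infty.$$
Scalar weights attain both bounds up to constant factors. In particular, no power of the characteristic controls $\|P_\alpha\|$. For $P^+_{\alpha,W}$ and $p>1$, the optimal bound has the additional factor $\sqrt d$, and the equivalence between the boundedness of $P_\alpha$ and that of $P^+_{\alpha,W}$ fails for $X=\ell^2$.

Two ingredients come from earlier work on the Fock projection: the local power series expansion of the kernel \cite{CW1,CW2}, and the comparison of distant cubes along a chain \cite{Is,CW2}. As in \cite{HLYY}, we compare the norms attached to two cubes directly, without reducing operators. The main new step is a sharp bound for the growth of a scalar weight along a long chain (Proposition \ref{growth}). To obtain it, we place the cubes of the chain at random, with Gaussian displacements whose variances depend on $p$. The factor $\sqrt d$ comes from a change of basis due to Lewis \cite{Le}.

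Section \ref{pre} contains the definitions and a reduction to scalar weights. The main theorem is stated and proved in Section \ref{ma}.

We write $a\lesssim b$ if $a\leq Cb$ with $C$ depending only on $n$, $p$ and $\alpha r^2$, and $a\asymp b$ if $a\lesssim b\lesssim a$. The same dependence is understood for the constants $c,C>0$, for $O(\cdot)$ and for the word ``large''. We identify $\C^n$ with $\R^{2n}$, whose coordinates are $x_1,\dots,x_{2n}$. Cubes and boxes are parallel to the axes, $l(Q)$ is the side length of a cube $Q$, and $\chi_E$ is the indicator of $E$. As usual, $1/p+1/p'=1$.

\section{Preliminaries and definitions}\label{pre}

Let $L^p_W$ be the space with norm $\|f\|_{L^p_W}=\||Wf|\|_{L^p(\C^n)}$. Its elements need not be locally integrable, so we make the following convention. The norm of a linear integral operator with a locally bounded scalar kernel, on $L^p_W$ or on $L^p_{\alpha,W}$, is the best constant in the norm inequality for compactly supported Bochner integrable $f$. By truncation and Fatou's lemma, the inequality then holds for every $f$ for which the defining integral converges absolutely almost everywhere. If $p<\infty$, the operator extends uniquely to the whole space by density. If $P^+_{\alpha,W}$ is bounded, the integral defining $P_\alpha f$ converges absolutely almost everywhere for every $f\in L^p_{\alpha,W}$. Theorem \ref{main} will therefore show that for matrix weights our convention gives the usual norm of $P_\alpha$, also when $p=\infty$.

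For boxes $S,S'$ put
$$T_{S,S'}f=\chi_S\int_{S'}f\,dv,\qquad T^+_{S,S'}f(z)=\chi_S(z)\int_{S'}|W(z)f(u)|\,dv(u).$$
The first operator is considered on $L^p_W$, and the second from $L^p_W$ to $L^p$. We define
$$[W]_{\A_{p,r}}:=\sup_{l(Q)=r}\frac{\|T_{Q,Q}\|}{v(Q)},$$
and call $W$ an \emph{$\A_{p,r}$-weight} if this is finite. The description of $A_p$-conditions by averaging operators is standard; see \cite{AC,HLYY} for operator weights. The next lemma, with $S=S'=Q$, shows that for matrix weights $[W]_{\A_{p,r}}$ is exactly the constant defined by dual norms in \cite{CW2}.

\begin{lemma}\label{dual}
Let $W$ be a matrix weight with entries in $L^p(S)$. Put $\rho(\x)=\|W\x\|_{L^p(S)}$ and $\rho'(\y)=\|W^{-1}\y\|_{L^{p'}(S')}$, and let $\rho^*$ be the dual norm of $\rho$. Then
$$\|T_{S,S'}\|=\sup_{\y\neq0}\frac{\rho'(\y)}{\rho^*(\y)}.$$
In particular, $\|T_{S,S'}\|=\|w\|_{L^p(S)}\|w^{-1}\|_{L^{p'}(S')}$ for a scalar weight $w$.
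\end{lemma}
\begin{proof}
We have
$$\|T_{S,S'}f\|_{L^p_W}=\rho\Big(\int_{S'}f\,dv\Big)=\sup_{\y\neq0}\frac{1}{\rho^*(\y)}\Big|\int_{S'}\langle Wf,W^{-1}\y\rangle\,dv\Big|.$$
Take the supremum over $f$ and use the converse of H\"older's inequality.
\end{proof}

Throughout, let $s=\alpha r^2$. The substitutions $W\mapsto W(r\,\cdot)$ and $f\mapsto f(r\,\cdot)e^{-s|\cdot|^2/2}$ reduce us to cubes of side $1$, and we then write $[W]=[W]_{\A_{p,1}}$. The norms of $P_\alpha$ and $P^+_{\alpha,W}$ become those of $P:L^p_W\to L^p_W$ and $P^+:L^p_W\to L^p$, where
$$Pf(z)=\int K(z,u)f(u)\,dv(u),\qquad P^+f(z)=\int|K(z,u)|\,|W(z)f(u)|\,dv(u),$$
and
$$K(z,u)=\Big(\frac s\pi\Big)^ne^{s\langle z,u\rangle-\frac s2|z|^2-\frac s2|u|^2},\qquad|K(z,u)|=\Big(\frac s\pi\Big)^ne^{-\frac s2|z-u|^2}.$$
All proofs use this normalization.

Fix $A\geq1$ and consider the scalar weights $w$ on $\R^{2n}$ such that
\begin{equation}\label{scalar}
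\|w\|_{L^p(Q)}\|w^{-1}\|_{L^{p'}(Q)}\leq A\quad\text{for every unit cube }Q.
\end{equation}
For $h\in\R^{2n}$, let $G(h)$ be the supremum of $\|w\|_{L^p(Q+h)}/\|w\|_{L^p(Q)}$ over all such $w$ and all unit cubes $Q$. The function $G$ is invariant under permutations and sign changes of the coordinates, and $G(h+k)\leq G(h)G(k)$. By H\"older's inequality, $v(Q\cap(Q+h))\leq\|w\|_{L^p(Q)}\|w^{-1}\|_{L^{p'}(Q+h)}$. Hence
\begin{equation}\label{onestep}
G(h)\leq A\prod_{i=1}^{2n}(1-|h_i|)^{-1},\qquad|h|_\infty<1.
\end{equation}
Dividing $k\in\Z^{2n}$ into $|k|_\infty+1$ equal steps gives
\begin{equation}\label{crude}
G(k)\leq\big(A(|k|_\infty+1)^{2n}\big)^{|k|_\infty+1}.
\end{equation}
This scalar function also controls operator weights.

\begin{lemma}\label{reduction}
Let $W$ be an operator weight with $[W]\leq A$. Then $w=|W(\cdot)\x|$ satisfies \eqref{scalar} for every $\x\neq0$. If $Q$ is a unit cube, $S'\subset Q$ and $S\subset Q+h$, then
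$$\|T_{S,S'}\|\leq A\,G(h).$$
\end{lemma}
\begin{proof}
Testing $T_{Q,Q}$ on $\varphi\x$ with scalar $\varphi$ gives $|\int_Q\varphi\,dv|\,\|w\|_{L^p(Q)}\leq A\|\varphi w\|_{L^p}$, and \eqref{scalar} follows by duality. Given $f$, apply this to $\x=\int_{S'}f\,dv$ to get
$$\|W\x\|_{L^p(S)}\leq G(h)\|W\x\|_{L^p(Q)}=G(h)\|T_{Q,Q}(\chi_{S'}f)\|_{L^p_W}\leq A\,G(h)\|f\|_{L^p_W}.\qedhere$$
\end{proof}

It remains to define $\Phi$. Put
$$\beta=p^{1/p}(p')^{1/p'},\qquad\gamma=\Big|\frac1p-\frac12\Big|,\qquad\sigma_0=\frac1{e^s-1},$$
where $\beta=1$ for $p\in\{1,\infty\}$. The function $\psi(\sigma)=s\sigma-1-\log(s\sigma)$ is strictly convex on $(0,\infty)$, and our choice of $\sigma_0$ gives
\begin{equation}\label{kappa}
\kappa:=\psi(\sigma_0)=\psi(\sigma_0+1)>0.
\end{equation}
For $A\geq1$, let $\Lambda=\Lambda(A)\geq1$ be the solution of $e^\Lambda/\Lambda=\max\{e,\beta A\}$, and set
\begin{equation}\label{Phi}
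\Phi(A):=\Lambda^{\gamma-1}\exp\Big(\frac{\Lambda^2}{2s}+\frac{\kappa\Lambda}s\Big).
\end{equation}
Note that $A\leq e^\Lambda/\Lambda$, that $\Lambda=\log A+\log\log A+O(1)$ as $A\to\infty$, and that $\Phi$ is the same for $p$ and $p'$.

\section{The main result}\label{ma}

\begin{theorem}\label{main}
Let $\alpha,r>0$ and $1\leq p\leq\infty$, and let $\Phi$ be given by \eqref{Phi} with $s=\alpha r^2$. There is a constant $C=C(n,p,\alpha r^2)$ with the following properties.
\begin{enumerate}
\item[(a)] Let $X$ be a Banach space and $W$ an operator weight. Then $P_\alpha$ is bounded on $L^p_{\alpha,W}(\C^n;X)$ if and only if $W$ is an $\A_{p,r}$-weight. If $[W]_{\A_{p,r}}\leq A$, then
$$\Big(\frac{\alpha r^2}\pi\Big)^ne^{-n\alpha r^2}[W]_{\A_{p,r}}\leq\|P_\alpha\|\leq C\,\Phi(A).$$
\item[(b)] If $W$ is a $d\times d$ matrix weight with $[W]_{\A_{p,r}}\leq A$, then
$$\|P_\alpha\|\leq\|P^+_{\alpha,W}\|\leq C\sqrt d\,\Phi(A).$$
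For $p=1$ this holds without the factor $\sqrt d$, and for operator weights on any Banach space.
\item[(c)] For every $A\geq2$ there is a scalar weight $w$ with
$$[w]_{\A_{p,r}}\leq A\quad\text{and}\quad\|P_\alpha\|\geq C^{-1}\Phi(A).$$
If $p>1$, then for every $A\geq2$ and $d\geq1$ there is a $d\times d$ matrix weight $W$ with
$$[W]_{\A_{p,r}}\leq A\quad\text{and}\quad\|P^+_{\alpha,W}\|\geq C^{-1}\sqrt d\,\Phi(A).$$
These weights and their inverses are locally bounded.
\end{enumerate}
\end{theorem}

By (a), the class of operator $\A_{p,r}$-weights does not depend on $r$. Taking $W=w\,\Id$ with $w$ as in (c), we also see that for every Banach space $X$,
$$\sup\big\{\|P_\alpha\|:[W]_{\A_{p,r}}\leq A\big\}\asymp\Phi(A),\qquad A\geq2.$$

The inequality $\|P\|\leq\|P^+\|$ follows from $|W(z)Pf(z)|\leq P^+f(z)$. We prove next the lower bound in (a), then the upper bounds in (a) and (b), and finally (c).

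We begin by comparing a block of $P$ with $T_{S,S'}$. The argument develops that of \cite[Proposition 3.2]{CW2}, which concerns diagonal blocks.

\begin{proposition}\label{block}
Let $S,S'$ be boxes with all sides at most $1$, and let $\Delta_-$ and $\Delta_+$ be the infimum and the supremum of $|z-u|$ over $S\times S'$. For every operator weight,
$$e^{-ns}e^{-\frac s2\Delta_+^2}\|T_{S,S'}\|\leq\Big(\frac\pi s\Big)^n\|\chi_SP\chi_{S'}\|\leq e^{ns}e^{-\frac s2\Delta_-^2}\|T_{S,S'}\|.$$
If $S=S'$, the factor $e^{-\frac s2\Delta_+^2}$ may be omitted.
\end{proposition}
\begin{proof}
Consider scalar kernels supported in $S\times S'$. Multiplying such a kernel by a product $a(z)b(u)$ increases the operator norm on $L^p_W$ by a factor of at most $\sup_{S\times S'}|a(z)b(u)|$, because scalar functions commute with $W$.

Let $z_0,u_0$ be the centers of $S,S'$, and put $\Theta(z,u)=\langle z-z_0,u-u_0\rangle$. This is a sum of $n$ such products, each bounded by $1/2$. Multiplication by $\Theta^k$ therefore costs at most $(n/2)^k$. The exponential series converges uniformly on $S\times S'$, so multiplication by $e^{s\Theta}$ or $e^{-s\Theta}$ costs at most $e^{ns/2}$.

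Now $(\pi/s)^nK(z,u)=a(z)b(u)e^{s\Theta(z,u)}$ with nonvanishing continuous functions $a,b$, and
$$|a(z)b(u)|=e^{-\frac s2|z-u|^2-s\operatorname{Re}\Theta(z,u)}.$$
This lies between $e^{-\frac s2\Delta_+^2-\frac{ns}2}$ and $e^{-\frac s2\Delta_-^2+\frac{ns}2}$. Multiplying the kernel of $T_{S,S'}$ by $abe^{s\Theta}$, and that of $\chi_SP\chi_{S'}$ by $(ab)^{-1}e^{-s\Theta}$, proves both inequalities. If $S=S'$, then $|a(z)b(u)|=e^{-\frac s2|z-z_0|^2-\frac s2|u-z_0|^2}\geq e^{-ns/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}. The lower bound in (a)]
For every unit cube $Q$, Proposition \ref{block} gives $\|P\|\geq\|\chi_QP\chi_Q\|\geq(s/\pi)^ne^{-ns}\|T_{Q,Q}\|$. Take the supremum over $Q$. This also proves that the $\A_{p,r}$-condition is necessary.
\end{proof}

\begin{remark}
This bound is optimal up to a constant. Let $w=1$ for $x_1<0$ and $w=a\geq1$ for $x_1\geq0$. Then $[w]\geq a/2$, while $\|P\|\leq2^na$ because $\int|K(z,u)|\,dv(u)=2^n$.
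\end{remark}

For the upper bounds we need a sharp form of \eqref{crude}. The next lemma replaces the use of H\"older's inequality on the overlap of two cubes. Call a pair $(\mu,\nu)$ of bounded probability densities on $J=[a,b]$ \emph{admissible} if
$$F(y):=\int_a^y(\nu-\mu)$$
is positive on $(a,b)$ and $\log F\in L^1(J)$. For such a pair put
$$g=\frac\mu{p'}+\frac\nu p,\qquad D(\mu,\nu)=\int_Jg\log\frac gF.$$

\begin{lemma}\label{entropy}
Let $(\mu,\nu)$ be admissible on $J=[a,b]$. Let $\omega>0$ satisfy $\omega\in L^p(J)$ and $\omega^{-1}\in L^{p'}(J)$, and put $U(y)=\|\omega\|_{L^p(a,y)}$ and $V(y)=\|\omega^{-1}\|_{L^{p'}(y,b)}$. Then
$$\int_J\mu\log U+\int_J\nu\log V\geq\log\frac e\beta-D(\mu,\nu).$$
\end{lemma}
\begin{proof}
Assume first that $1<p<\infty$ and that $\omega$ and $\omega^{-1}$ are bounded. Let $m=\frac1p\log U-\frac1{p'}\log V$. The weighted arithmetic--geometric mean inequality gives, almost everywhere,
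$$m'=\frac1p\cdot\frac{\omega^p}{pU^p}+\frac1{p'}\cdot\frac{\omega^{-p'}}{p'V^{p'}}\geq\frac1{\beta UV}.$$
Using $\log t\leq t-1$ with $t=m'F/g$, we obtain
\begin{equation}\label{pointwise}
-g\log(UV)\leq g\log\frac\beta e+g\log\frac gF+m'F,
\end{equation}
which also holds where $g=0$. The function $m$ has only logarithmic singularities at $a$ and $b$, where the Lipschitz function $F$ vanishes. Hence $\int m'F=\int m(\mu-\nu)$. Since
$$g+\frac{\mu-\nu}p=\mu,\qquad g-\frac{\mu-\nu}{p'}=\nu,$$
integrating \eqref{pointwise} proves the claim.

For bounded $\omega^{\pm1}$, the cases $p=1$ and $p=\infty$ follow by taking limits in $p$. Indeed, all the integrands are dominated by a multiple of $1+|\log(y-a)|+|\log(b-y)|+|\log F(y)|$. For general $\omega$, apply the result to $\omega_k=\min\{k,\max\{\omega,1/k\}\}$. Since $\omega_k^{\pm1}\leq\omega^{\pm1}+1/k$, the inequality holds with $U+\epsilon$ and $V+\epsilon$ in place of $U$ and $V$, for every $\epsilon>0$. Now let $\epsilon$ decrease to $0$.
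\end{proof}

We apply this to truncated Gaussians. Let $\phi_\tau$ be the centered Gaussian density of variance $\tau$, and let $\tilde\phi_\tau$ be its restriction to $[-\tau^{2/3},\tau^{2/3}]$, normalized to have integral $1$.

\begin{lemma}\label{gauss}
There is a constant $\tau_0$ such that, for $\tau\geq\tau_0$ and $|\eta|\leq2$, the pair
$$\mu=\tilde\phi_{\tau+\eta}(\cdot-1),\qquad\nu=\tilde\phi_\tau$$
is admissible on $J=[-\tau^{2/3},1+(\tau+\eta)^{2/3}]$, and
$$D(\mu,\nu)\leq\frac{\zeta^2}{2\tau}+C\tau^{-3/2},\qquad\text{where }\ \zeta=\frac1{p'}-\frac{1+\eta}2.$$
\end{lemma}
\begin{proof}
For $0\leq t\leq1$ let $f_t(y)=\phi_{\tau+t\eta}(y-t)$, and put $\epsilon(y)=1/\tau+y^2/\tau^2$. On $J$ we have $\epsilon=O(\tau^{-2/3})$, and expanding $\log(f_t/f_0)$ gives
\begin{equation}\label{expand}
f_t(y)=f_0(y)\Big(1+\frac{ty}\tau+O(\epsilon(y))\Big),\qquad y\in J.
\end{equation}
The truncations of $f_0$ and $f_1$ remove mass $O(e^{-\tau^{1/3}/3})$. Moreover, $\int g=1$ and $\int F=\int y(\mu-\nu)\,dy=1$. So once admissibility is known, we may write
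\begin{equation}\label{Dsplit}
D(\mu,\nu)=\int_J\Big(g\log\frac gF-g+F\Big).
\end{equation}

Consider first $J_0=[-\tau^{3/5},\tau^{3/5}]$. There $f_0\gtrsim\tau^{-1/2}e^{-\tau^{1/5}/2}$, so the truncation errors in $g$ and $F$ are $O(f_0\epsilon)$. Differentiating the distribution function of $f_t$ with respect to $t$ gives
$$\int_{-\infty}^y(f_0-f_1)=\int_0^1f_t(y)\Big(1+\frac{\eta(y-t)}{2(\tau+t\eta)}\Big)dt.$$
By \eqref{expand}, on $J_0$ we therefore have
$$F=f_0\Big(1+\frac{(1+\eta)y}{2\tau}+O(\epsilon)\Big)>0,\qquad g=f_0\Big(1+\frac y{p'\tau}+O(\epsilon)\Big).$$
Thus $g/F=1+\zeta y/\tau+O(\epsilon)$. Since $|y|/\tau\leq\epsilon^{1/2}$, the integrand in \eqref{Dsplit} equals
$$f_0\Big(\frac{\zeta^2y^2}{2\tau^2}+O(\epsilon^{3/2})\Big).$$
Its integral over $J_0$ is at most $\zeta^2/(2\tau)+C\tau^{-3/2}$.

Now consider $J\setminus J_0$, where $\epsilon=o(|y|/\tau)$ uniformly as $\tau\to\infty$. Each endpoint of the support of $\mu$ lies at least $1/2$ to the right of the corresponding endpoint for $\nu$. On the common support, $\mu/\nu=1+y/\tau+O(\epsilon)$. Hence $\nu\geq\mu$ to the left of $J_0$, and $\mu\geq\nu$ to the right of $J_0$. Both densities are at least $e^{-\tau}$ on their supports, so
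$$F(y)\geq e^{-\tau}\min\{1/2,\dist(y,\partial J)\},\qquad y\in J\setminus J_0.$$
This completes the proof of admissibility. Finally, $g$ and $F$ are $O(e^{-\tau^{1/5}/3})$ on $J\setminus J_0$. This set therefore contributes at most $C\tau^2e^{-\tau^{1/5}/3}$ to \eqref{Dsplit}.
\end{proof}

The following growth estimate is the core of the proof.

\begin{proposition}\label{growth}
Let $M$ be a large integer, let $0<\sigma\leq\sigma_0+1$, and let $h'\in\R^{2n-1}$ satisfy $|h'|_\infty\leq M/2$. Then
$$G(M-\sigma,h')\lesssim M^\gamma\Big(\frac{\beta AM}{e\sigma}\Big)^Me^{2|h'|_1},$$
where $|h'|_1=\sum_i|h'_i|$.
\end{proposition}
\begin{proof}
Let $w$ satisfy \eqref{scalar}. For $0\leq j\leq M$ and $y\in\R$ put
$$Q'_j=[0,1]^{2n-1}+\frac jMh',\qquad R_j(y)=\|w\|_{L^p([y,y+1]\times Q'_j)}.$$
By translation invariance, it suffices to estimate $R_M(M-\sigma)/R_0(0)$. Each intersection $Q'_{j-1}\cap Q'_j$ has measure $\theta=\prod_i(1-|h'_i|/M)$, and $\theta^{-M}\leq e^{2|h'|_1}$.

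For $1\leq j\leq M-1$ let
$$k_j=\min\{j,M-j\},\qquad\tau_j=\tau_0+2\gamma k_j+k_j^{3/4},$$
and let $Z_j$ be a random variable with density $\tilde\phi_{\tau_j}$. Put $\ell=\tau_1^{2/3}$ and $\delta=\sigma/(M+2\ell)$. The positions of the cubes are
$$Y_0=0,\qquad Y_j=j-\delta(j+\ell)+\delta Z_j\quad(1\leq j\leq M-1),\qquad Y_M=M-\sigma.$$
Let $\lambda_j=\E\log R_j(Y_j)$, which is finite by \eqref{onestep}. We must estimate $\lambda_M-\lambda_0$.

Since $|Z_1|,|Z_{M-1}|\leq\ell$, both $Y_1-Y_0$ and $Y_M-Y_{M-1}$ lie in $[0,1-\delta]$. By \eqref{onestep},
\begin{equation}\label{ends}
\lambda_j-\lambda_{j-1}\leq\log\frac A{\delta\theta},\qquad j\in\{1,M\}.
\end{equation}

Now let $2\leq j\leq M-1$, and put $\eta_j=\tau_{j-1}-\tau_j$, so that $|\eta_j|\leq2$. Consider the pair in Lemma \ref{gauss} with $(\tau,\eta)=(\tau_j,\eta_j)$, and let $D_j$ and $\zeta_j$ be the corresponding values of $D$ and $\zeta$. The map $y\mapsto j-\delta(j+\ell)+\delta y$ carries this pair to the densities $\mu$ of $Y_{j-1}+1$ and $\nu$ of $Y_j$. Hence $(\mu,\nu)$ is admissible on an interval $[a,b]$ with $b-a\leq C\delta M^{2/3}\leq1$, and
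$$D(\mu,\nu)=D_j+\log\frac1\delta.$$
Let $\omega(y)=\|w(y,\cdot)\|_{L^p(Q'_{j-1}\cap Q'_j)}$. H\"older's inequality gives $\theta/\omega(y)\leq\|w^{-1}(y,\cdot)\|_{L^{p'}(Q'_j)}$. Using $b-a\leq1$ and \eqref{scalar}, we find for $y\in[a,b]$ that
$$\|\omega\|_{L^p(a,y)}\leq R_{j-1}(y-1),\qquad\|\omega^{-1}\|_{L^{p'}(y,b)}\leq\frac A{\theta R_j(y)}.$$
Lemma \ref{entropy} now yields
\begin{equation}\label{middle}
\lambda_j-\lambda_{j-1}\leq\log\frac{\beta A}{e\delta\theta}+D_j,\qquad2\leq j\leq M-1.
\end{equation}

It remains to sum the $D_j$. Since $\tau_j^{-3/2}\leq k_j^{-9/8}$, the error terms from Lemma \ref{gauss} have a bounded sum. We have $\eta_j=-2\gamma+O(k_j^{-1/4})$ for $j\leq M/2$, and $\eta_j=2\gamma+O(k_j^{-1/4})$ for $j\geq M/2+1$. At most one index lies in neither range, and it contributes $O(1)$. As $1/p'-1/2=\pm\gamma$, we get $|\zeta_j|\leq2\gamma+Ck_j^{-1/4}$ on one of the two ranges and $|\zeta_j|\leq Ck_j^{-1/4}$ on the other. Use $\tau_j\geq2\gamma k_j$ if $\gamma>0$, and $\tau_j\geq k_j^{3/4}$ if $\gamma=0$. In both cases $\zeta_j^2/(2\tau_j)$ is at most $\gamma/k_j+Ck_j^{-5/4}$ on the first of these ranges and at most $Ck_j^{-5/4}$ on the second. Thus
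$$\sum_{j=2}^{M-1}D_j\leq\gamma\log M+C.$$
Adding \eqref{ends} and \eqref{middle}, we obtain
$$\frac{R_M(M-\sigma)}{R_0(0)}\lesssim M^\gamma\Big(\frac{\beta A}{e\delta\theta}\Big)^M.$$
The proposition follows because $\delta^{-M}\leq e^{2\ell}(M/\sigma)^M$.
\end{proof}

For the maximal projection we need one more lemma. It is the only place where the dimension enters the upper bounds.

\begin{lemma}\label{plus}
Let $[W]<\infty$, and let $S,S'$ be boxes. If $p=1$, then $\|T^+_{S,S'}\|\leq\|T_{S,S'}\|$. If $W$ is a $d\times d$ matrix weight, then $\|T^+_{S,S'}\|\leq2\sqrt d\,\|T_{S,S'}\|$ for all $1\leq p\leq\infty$.
\end{lemma}
\begin{proof}
Write $T=T_{S,S'}$, $T^+=T^+_{S,S'}$ and $\rho(\x)=\|W\x\|_{L^p(S)}$. The norm $\rho$ is finite by Lemma \ref{reduction}, and we may assume that $\|T\|<\infty$. By Minkowski's inequality,
\begin{equation}\label{mink}
\|T^+f\|_{L^p}\leq\int_{S'}\rho(f(u))\,dv(u).
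\end{equation}

Let $p=1$. Testing $T$ on scalar multiples of a fixed vector $\x$ gives $\rho(\x)\leq\|T\|\,|W(u)\x|$ for almost every $u\in S'$. A strongly measurable $f$ takes almost all its values in a separable subspace. Since $W(u)$ is a bounded operator and $\rho$ is lower semicontinuous by Fatou's lemma, one null set serves for all $\x$ in that subspace. The first assertion now follows from \eqref{mink}.

For the second we use the following form of a lemma of Lewis \cite{Le}. Suppose that $2\leq q\leq\infty$ and that $H$ is an almost everywhere invertible $d\times d$ matrix function in $L^q$. Then there is an invertible matrix $B$ such that
\begin{equation}\label{lewis}
\big\|\|HB\|_{\HS}\big\|_{L^q}\leq1,\qquad|\x|\leq\sqrt d\,\|HB\x\|_{L^q}\quad(\x\in\C^d),
\end{equation}
where $\|\cdot\|_{\HS}$ is the Hilbert--Schmidt norm. To see this, maximize $|\det B|$ subject to the first condition. For $|\x|=1$ and $t>0$, the matrix $B_t=B(\Id+t\x\x^*)$ satisfies $\det B_t=(1+t)\det B$ and $\|HB_t\|_{\HS}^2=\|HB\|_{\HS}^2+(2t+t^2)|HB\x|^2$. Maximality and the triangle inequality in $L^{q/2}$ give
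$$(1+t)^{2/d}\leq1+(2t+t^2)\|HB\x\|_{L^q}^2.$$
Letting $t\to0$ proves \eqref{lewis}. Recall also from Lemma \ref{dual} that $\rho'\leq\|T\|\rho^*$.

{\bf Case 1: $1\leq p\leq2$.} Apply \eqref{lewis} to $H=W^{-1}$ on $S'$ with $q=p'$. Then $|\y|\leq\sqrt d\,\|T\|\rho^*(B\y)$, and by duality $\rho(\x)\leq\sqrt d\,\|T\|\,|B^*\x|$. Since $|B^*f|\leq\|W^{-1}B\|_{\HS}|Wf|$, H\"older's inequality in \eqref{mink} gives $\|T^+\|\leq\sqrt d\,\|T\|$.

{\bf Case 2: $2<p\leq\infty$.} Apply \eqref{lewis} to $H=W$ on $S$ with $q=p$. By duality, $\rho^*(\y)\leq\sqrt d\,|B^*\y|$. Let $\xi$ be a standard complex Gaussian vector in $\C^d$, so that $|\x|\leq2\,\E|\langle\x,\xi\rangle|$. For $z\in S$ and $\|f\|_{L^p_W}\leq1$,
\begin{align*}
T^+f(z)&\leq2\,\E\int_{S'}|\langle f(u),W(z)\xi\rangle|\,dv(u)\leq2\,\E\,\rho'(W(z)\xi)\\
&\leq2\sqrt d\,\|T\|\,\E|B^*W(z)\xi|\leq2\sqrt d\,\|T\|\,\|W(z)B\|_{\HS}.
\end{align*}
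Taking the norm in $L^p(S)$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}. The upper bounds in (a) and (b)]
Let $[W]\leq A$. Let $\mathcal P$ denote one of the following operators: $P$; the operator $P^+$, if $p=1$; or $d^{-1/2}P^+$, if $W$ is a matrix weight. We have to show that $\|\mathcal P\|\lesssim\Phi(A)$. In each case, Lemma \ref{reduction} together with Proposition \ref{block} or Lemma \ref{plus} gives
\begin{equation}\label{basic}
\|\chi_S\mathcal P\chi_{S'}\|\lesssim A\,G(h)\,e^{-\frac s2\dist(S,S')^2}
\end{equation}
whenever $S'\subset Q$ and $S\subset Q+h$ for a unit cube $Q$.

For $k\in\Z^{2n}$ let $Q_k=k+[0,1]^{2n}$ and $\mathcal N(k)=\sup_{j\in\Z^{2n}}\|\chi_{Q_{j+k}}\mathcal P\chi_{Q_j}\|$. Young's inequality on $\Z^{2n}$ gives
$$\|\mathcal P\|\leq\sum_k\mathcal N(k).$$
We shall use only \eqref{basic}, whose right side is invariant under permutations and sign changes of the coordinates. It therefore suffices to sum over $k=(k_1,k')$ with $k_1=|k|_\infty$.

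Put $\hat k=k-(\Lambda/s,0)$. From \eqref{crude}, \eqref{basic} and $A\leq e^\Lambda$ we get
\begin{align*}
\log\mathcal N(k)&\leq\Lambda(k_1+2)-\frac s2|k|^2+C(1+|k|)\log(2+|k|)\\
&\leq\frac{\Lambda^2}{2s}-\frac s4|\hat k|^2+C\Lambda\log(2\Lambda).
\end{align*}
This proves the required bound when $\Lambda$ stays bounded. From now on let $\Lambda$ be large, so that $\beta A=e^\Lambda/\Lambda$. The same estimate shows that the terms with $|\hat k|>\Lambda^{2/3}$ contribute at most $C\exp\big(\frac{\Lambda^2}{2s}-c\Lambda^{4/3}\big)\lesssim\Phi(A)$.

Let $|\hat k|\leq\Lambda^{2/3}$ and $L=\lceil\Lambda\rceil$. Cut $Q_j$ and $Q_{j+k}$ into $L$ slabs of width $1/L$ in the variable $x_1$. A slab $S\subset Q_{j+k}$ is the translate of a slab $S'\subset Q_j$ by $(t,k')$, where $t\in L^{-1}\Z$ and $|t-k_1|<1$. Let $Q$ be the unit cube containing $S'$ that has the same left face. Then $S\subset Q+(h_1,k')$ with $h_1=t-1+1/L$, and
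$$\dist(S,S')^2=\Big(h_1+1-\frac2L\Big)^2+\sum_{i\geq2}(|k_i|-1)_+^2.$$
The first term is $(h_1+1)^2+O(1)$, because $h_1\lesssim L$. By \eqref{basic} and Young's inequality in the slab index,
$$\mathcal N(k)\lesssim e^{-\frac s2\sum_{i\geq2}(|k_i|-1)_+^2}\sum_{t\in L^{-1}\Z,\ |t-k_1|<1}A\,G(h_1,k')\,e^{-\frac s2(h_1+1)^2}.$$

Each $h_1$ occurs for at most two values of $k_1$. Write it uniquely as $h_1=M-\sigma$, with $M\in\Z$ and $\sigma\in\Sigma:=[\sigma_0,\sigma_0+1)\cap L^{-1}\Z$. Then $x:=M-\Lambda/s=O(\Lambda^{2/3})$ and $|k'|\leq\Lambda^{2/3}$, so Proposition \ref{growth} applies. The sum over $k'$ of $e^{2|k'|_1}$ against the Gaussian factor is bounded. Hence
\begin{equation}\label{sum}
\sum_{|\hat k|\leq\Lambda^{2/3}}\mathcal N(k)\lesssim\Lambda^\gamma\sum_{M}\sum_{\sigma\in\Sigma}A\Big(\frac{\beta AM}{e\sigma}\Big)^Me^{-\frac s2(M+1-\sigma)^2},
\end{equation}
where $M$ runs over the range just described. Substituting $\beta A=e^\Lambda/\Lambda$, we see that the summand is comparable to
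\begin{align*}
&\frac1\Lambda\exp\Big(\Lambda M-\frac s2M^2+(\Lambda-sM)+M\log\frac{sM}\Lambda+M\psi(\sigma)\Big)\\
&\qquad\leq\frac1\Lambda\exp\Big(\frac{\Lambda^2}{2s}-\frac s2x^2+C|x|+M\psi(\sigma)\Big).
\end{align*}
By \eqref{kappa} and strict convexity,
$$\psi(\sigma)\leq\kappa-c\min\{\sigma-\sigma_0,\sigma_0+1-\sigma\},\qquad\sigma\in\Sigma.$$
Since $M\asymp L$, summing two geometric series gives
$$\sum_{\sigma\in\Sigma}e^{M\psi(\sigma)}\lesssim e^{\kappa M}=e^{\kappa\Lambda/s+\kappa x}.$$
The remaining sum over $M$ of $e^{-sx^2/2+C|x|}$ is bounded. So \eqref{sum} is at most
$$C\Lambda^{\gamma-1}\exp\Big(\frac{\Lambda^2}{2s}+\frac{\kappa\Lambda}s\Big)=C\,\Phi(A).\qedhere$$
\end{proof}

We turn to (c). The extremal weights come from a series of truncated powers, in which each term is chosen to control the preceding one. This way of producing a weight is in the spirit of the iteration of Rubio de Francia \cite{RdF}.

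\begin{lemma}\label{extremal}
For every $A\geq2$ there are a monotone function $w:\R\to(0,\infty)$ and disjoint intervals $I,I'$ of length $1/\Lambda$ with the following properties.
\begin{enumerate}
\item[(i)] For every unit interval $J$, the product $\|w\|_{L^p(J)}\|w^{-1}\|_{L^{p'}(J)}$ is at most $A$. It is at most $3A/4$ if $J$ meets $I\cup I'$.
\item[(ii)] With $\Delta=\sup\{|x-y|:x\in I,\ y\in I'\}$,
$$\frac{\inf_Iw}{\sup_{I'}w}\,e^{-\frac s2\Delta^2}\gtrsim\Lambda\,\Phi(A).$$
\end{enumerate}
\end{lemma}
\begin{proof}
For bounded $A$, take $w=1$ and two adjacent intervals. So let $A$ be large. The statement is invariant under $(p,w,I,I')\mapsto(p',w^{-1},I',I)$. We may thus assume that $p\geq2$, so that $\gamma=1/p'-1/2$.

Put $N=\lceil\Lambda/s\rceil$, $t=N-\sigma_0$ and $j_0=\lceil\sigma_0\rceil+2$. For $j\geq0$, let $\epsilon_j=2$ if $j\leq j_0$ or $|j-N|\leq j_0$, and let $\epsilon_j=1$ otherwise. Define
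$$b_0=1,\qquad b_{j+1}=\frac{\epsilon_jb_j}{\beta A(j+1/p')},\qquad q_j(x)=b_j(j-x)^j\chi_{(-\infty,j)}(x),$$
and
$$q=\sum_{j\geq0}q_j,\qquad w=\frac1q,\qquad I=\Big(t,t+\frac1\Lambda\Big),\qquad I'=\Big(-\frac1\Lambda,0\Big).$$
For $x<j$ we have
$$\frac{q_{j+1}(x)}{q_j(x)}=\epsilon_j\Lambda e^{-\Lambda}\Big(1+\frac1{j-x}\Big)^j\,\frac{j+1-x}{j+1/p'}.$$
This tends to $\Lambda e^{1-\Lambda}<1$ as $j\to\infty$. Thus $q$ is finite, positive and nonincreasing. Let $s'=\log\big(1+\frac1{\sigma_0+1}\big)<s$. If $-2\leq x\leq N+2$ and $j-x\geq\sigma_0+1$, then $(1+\frac1{j-x})^j\leq e^{1+s'(N+2)}$, and the ratio is at most $C\Lambda e^{-(1-s'/s)\Lambda}$. Hence
\begin{equation}\label{tail}
q_{j+1}(x)\leq\tfrac13q_j(x)\qquad\text{if }-2\leq x\leq N+2\text{ and }j-x\geq\sigma_0+1.
\end{equation}

To prove (i), let $J=(x,x+1)$. If $x<j$, direct integration gives
\begin{align*}
\|q_j\|_{L^{p'}(x,\infty)}&=b_j\,(j-x)^{j+1/p'}\big(p'(j+1/p')\big)^{-1/p'},\\
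\|1/q_{j+1}\|_{L^p(-\infty,x+1)}&=b_{j+1}^{-1}(j-x)^{-j-1/p'}\big(p(j+1/p')\big)^{-1/p},
\end{align*}
where the last factor is $1$ for $p=\infty$. The product of these two norms is $A/\epsilon_j$. If $x\geq j$, then $q_j=0$ on $J$. Write $\mathcal H(f)=\|1/f\|_{L^p(J)}^{-1}$ for $f\geq0$, with $\mathcal H(f)=0$ if the norm is infinite. In both cases we have
$$\|q_j\|_{L^{p'}(J)}\leq\frac A{\epsilon_j}\mathcal H(q_{j+1}).$$
The functional $\mathcal H$ is monotone and superadditive. For $p<\infty$ superadditivity is the reverse Minkowski inequality with exponent $-p$, and for $p=\infty$ the functional is the essential infimum. Summing over $j$ therefore gives $\|q\|_{L^{p'}(J)}\leq A\,\mathcal H(q)$, which is the first claim in (i).

If $J$ meets $I'$, then $J\subset[-2,1]$, and \eqref{tail} applies on $J$ for $j\geq j_0$. If $J$ meets $I$, then $J\subset[t-1,t+2]$. In that case $q_j=0$ on $J$ for $j<N-j_0$, and \eqref{tail} applies on $J$ for $j\geq N+j_0$. In either case $q\leq\frac32\sum_{j:\,\epsilon_j=2}q_j$ on $J$. It follows that $\|q\|_{L^{p'}(J)}\leq\frac34A\,\mathcal H(q)$.

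To prove (ii), note that $w\leq1$ on $I'$, that $w\geq1/q(t)$ on $I$, and that $\Delta^2=t^2+O(1)$. By \eqref{tail},
$$q(t)\leq\frac32\sum_{t<j\leq N+1}q_j(t).$$
This sum has boundedly many terms, and each index satisfies $j=\Lambda/s+O(1)$. Only boundedly many of the factors $\epsilon_i$ differ from $1$, so Stirling's formula gives, for these $j$,
$$b_j\asymp\frac{(\Lambda e^{-\Lambda})^j}{\Gamma(j+1/p')}\asymp j^{-\gamma}\Big(\frac{e\Lambda}j\Big)^je^{-\Lambda j}\asymp\Lambda^{-\gamma}(es)^je^{-\Lambda j}.$$
With $\sigma=j-t$, we obtain
$$q_j(t)e^{\frac s2t^2}\asymp\Lambda^{-\gamma}(es\sigma)^je^{-\Lambda j+\frac s2j^2-s\sigma j}\asymp\Lambda^{-\gamma}\exp\Big(-\frac{\Lambda^2}{2s}-j\psi(\sigma)\Big).$$
Since $\sigma\in\sigma_0+\Z$, it lies outside $(\sigma_0,\sigma_0+1)$. Convexity and \eqref{kappa} give $\psi(\sigma)\geq\kappa$. Therefore $q(t)e^{st^2/2}\lesssim1/(\Lambda\Phi(A))$, which proves (ii).
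\end{proof}

The matrix examples use one further construction. Let $p>1$, and let $r_1,r_2,\dots$ be the Rademacher functions, extended to $\R$ with period $1$. Consider the unit vectors $\mathbf e_d(x)=d^{-1/2}(r_1(x),\dots,r_d(x))$ and the positive semidefinite matrices
$$\Pi_d(x)\y=c_0\sqrt d\,\langle\y,\mathbf e_d(x)\rangle\,\mathbf e_d(x).$$
Since $p'<\infty$, Khintchine's inequality allows us to choose $c_0=c_0(p)>0$ so that
\begin{equation}\label{khin}
\|\Pi_d(\cdot)\y\|_{L^{p'}(J)}\leq|\y|\quad\text{for all }d,\text{ all }\y\in\C^d\text{ and all unit intervals }J.
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}. (c)]
Take $w,I,I'$ from Lemma \ref{extremal}, and regard $w$ as a function of $x_1$ on $\R^{2n}$. Then $[w]\leq A$. Let $S=I\times[0,1]^{2n-1}$ and $S'=I'\times[0,1]^{2n-1}$. Proposition \ref{block} and Lemma \ref{dual} give
$$\|P\|\gtrsim e^{-\frac s2\Delta^2}\|w\|_{L^p(S)}\|w^{-1}\|_{L^{p'}(S')}\geq\frac{e^{-\frac s2\Delta^2}}\Lambda\cdot\frac{\inf_Iw}{\sup_{I'}w}\gtrsim\Phi(A).$$

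Now let $p>1$, and define a matrix weight by
$$W(x)=w(x_1)\Big(\Id+\frac13\chi_{I'}(x_1)\Pi_d(x_2)\Big)^{-1}.$$
Let $Q$ be a unit cube whose first side is $J$. Clearly $\|W\x\|_{L^p(Q)}\leq\|w\|_{L^p(J)}|\x|$. By \eqref{khin},
$$\|W^{-1}\y\|_{L^{p'}(Q)}\leq\frac43\|w^{-1}\|_{L^{p'}(J)}|\y|,$$
and the factor $4/3$ is needed only if $J$ meets $I'$. Lemma \ref{dual} and Lemma \ref{extremal}(i) therefore give $[W]\leq A$.

For $f(x)=\chi_{S'}(x)\mathbf e_d(x_2)$ we have
$$\|f\|_{L^p_W}\lesssim d^{-1/2}\Lambda^{-1/p}\sup_{I'}w.$$
On $S$ the weight is $w\,\Id$, so
$$\|P^+f\|_{L^p(S)}\gtrsim e^{-\frac s2\Delta^2}\Lambda^{-1-1/p}\inf_Iw.$$
By Lemma \ref{extremal}(ii), $\|P^+\|\gtrsim\sqrt d\,\Phi(A)$. This completes the proof of the theorem.
\end{proof}

For matrix weights, and for all operator weights when $p=1$, Theorem \ref{main} shows that $P_\alpha$ is bounded exactly when $P^+_{\alpha,W}$ is. We close with an example showing that this equivalence fails in infinite dimensions for every other $p$.

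\begin{proposition}
Let $\alpha>0$ and $1<p\leq\infty$. There is an operator weight $W$ on $\ell^2$, with positive values and with $W^{\pm1}$ locally bounded, such that $P_\alpha$ is bounded on $L^p_{\alpha,W}(\C^n;\ell^2)$ but $P^+_{\alpha,W}$ is unbounded.
\end{proposition}
\begin{proof}
Take $r=1$. Let $\Pi_d$ act on the first $d$ coordinates of $\ell^2$, and put
$$W^{-1}(x)=\Id+\sum_{d\geq1}\chi_{(2d,2d+1)}(x_1)\Pi_d(x_2).$$
Then $|W\x|\leq|\x|$, and \eqref{khin} gives $\|W^{-1}\y\|_{L^{p'}(Q)}\leq2|\y|$ for every unit cube $Q$. By H\"older's inequality,
$$\|T_{Q,Q}f\|_{L^p_W}\leq\Big|\int_Qf\,dv\Big|\leq2\|f\|_{L^p_W}.$$
Thus $[W]\leq2$, and $P$ is bounded by Theorem \ref{main}(a).

Let $f_d$ be equal to $\mathbf e_d(x_2)$ on $(2d,2d+1)\times[0,1]^{2n-1}$ and to zero elsewhere. Then $\|f_d\|_{L^p_W}\lesssim d^{-1/2}$. On the adjacent cube $(2d+1,2d+2)\times[0,1]^{2n-1}$ we have $W=\Id$, and hence $P^+f_d\gtrsim1$. So $\|P^+\|\gtrsim\sqrt d$ for every $d$.
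\end{proof}

\end{document}
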